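# Tight Stability Bounds for Multi-Winner Voting Games Without Separability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Hatschka proved that the transferable-utility core of a multi-winner voting game is non-empty when utilities are additive. We remove this hypothesis and determine exactly what is lost. For arbitrary monotone utilities and committee size $k\ge3$, the optimal welfare can be divided so that no coalition can improve by more than a factor $2-1/(k-1)$. This is optimal for every such $k$. For submodular and XOS utilities the optimal factor is $1/(1-(1-1/k)^k)$. We also find the optimal factor of every concave Thiele rule, with a polynomial-time algorithm; for PAV it is $1.2553\ldots$. Finally, we prove a converse of the Chen–Hatschka theorem and extend the upper bounds to lotteries with restricted transfers.

## 1. Introduction

### The model

An *election* consists of a set $N$ of $n$ voters, a finite candidate set $C$, a committee size $1\le k\le |C|$, and utilities $u_i:2^C\to\mathbb R_{\ge0}$. Throughout, utilities are monotone and $u_i(\emptyset)=0$. Write $u_S=\sum_{i\in S}u_i$ and $y(S)=\sum_{i\in S}y_i$. The transferable-utility (TU) game of Chen and Hatschka [7] is

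$$\chi(S)=\max\{u_S(T):T\subseteq C,\ |T|\le k|S|/n\}.$$

For $\gamma\ge1$, the *$\gamma$-core* consists of the vectors $y\ge0$ with $y(N)=\chi(N)$ and $y(S)\ge\chi(S)/\gamma$ for all $S\subseteq N$. The *stability factor* $\sigma$ is the least $\gamma$ for which the $\gamma$-core is non-empty. Thus $\sigma=1$ exactly when the core is non-empty.

Computing $\chi(N)$ can be NP-hard. Our algorithms therefore return a *$\gamma$-stable outcome*: a size-$k$ committee $W$ and a vector $y\ge0$ with $y(N)=u_N(W)$ and $y(S)\ge\chi(S)/\gamma$ for all $S$. Such an outcome certifies $\sigma\le\gamma$.

### Previous results

The main theorem of [7] (Theorems 1 and 2 there) concerns totally separable rules, that is, nonnegative additive utilities. It states that $\sigma=1$ and that a core vector can be found in polynomial time.

An example in [7] gives $\sigma\ge6/5$ for Chamberlin–Courant (CC) and $\sigma\ge12/11$ for Proportional Approval Voting (PAV). Since $\chi$ is superadditive, the general cost-of-stability bound of Bachrach et al. [3] gives $\sigma\le\sqrt n$. I know of no better published upper bound for these games with non-additive utilities.

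The main non-transferable-utility question listed in [7] has since been settled. Becker, Greger and Peters [5] proved that the approval-based committee core is non-empty. Skowron [13] extended this to the core up to one project for additive participatory budgeting. These theorems concern additive utilities and deviations without transfers, and they do not bound $\sigma$. For general monotone utilities without transfers or lotteries, no bounded approximation in utility is possible [10].

### New results

**Theorem 1 (arbitrary utilities).** The supremum of $\sigma$ over all elections with committee size $k$ is $1$ for $k=1$, is $4/3$ for $k=2$, and is
$$2-\frac1{k-1}\qquad\text{for every }k\ge3.$$
For $k\ge3$, the same value is the exact worst case in participatory budgeting with positive integer costs and budget $k$.

In particular, the 2-core is always non-empty, even with arbitrary complementarities between candidates.

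A utility is *XOS* if it is a maximum of nonnegative additive functions. This class contains all monotone submodular utilities.

**Theorem 2 (XOS utilities).** If all utilities are XOS, then
$$\sigma\le\gamma_k:=\frac1{1-(1-1/k)^k}<\frac e{e-1}.$$
For every $k$ this is best possible, already for CC. For submodular utilities, a $\gamma_k$-stable outcome can be computed in polynomial time from value queries.

Let $w:\mathbb Z_{\ge0}\to\mathbb R_{\ge0}$ be nondecreasing and concave, with $w(0)=0$ and $w(1)=1$. A *$w$-utility* has the form
$$u_i(W)=\sum_{j\in J_i}\theta_j\,w(|A_j\cap W|),\qquad\theta_j\ge0,\quad A_j\subseteq C.$$
The Thiele rule $w$ has one term per voter, with coefficient 1. CC has $w(t)=\min(t,1)$, and PAV has $w(t)=1+\frac12+\dots+\frac1t$. The *Poisson concavity ratio* of [4] is
$$\alpha_w=\inf_{\ell\in\mathbb Z_{\ge1}}\frac{\mathbb E\,w(\mathrm{Poi}(\ell))}{w(\ell)}.$$

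**Theorem 3 (every concave Thiele rule).**

1. For explicitly given rational $w$-utilities, a $(1/\alpha_w)$-stable outcome can be computed in polynomial time. Such an outcome exists for all $w$-utilities.
2. The supremum of $\sigma$ for the Thiele rule $w$ is exactly $1/\alpha_w$. For PAV it equals $\left(\int_0^1\frac{1-e^{-t}}t\,dt\right)^{-1}=1.2553\ldots$.
3. On voter-candidate interval profiles, every concave Thiele rule has a non-empty core, and a core vector can be computed in polynomial time.

The case $w(t)=t$ of part 1 is the main theorem of [7]. The next result shows that, on unrestricted profiles, its exact conclusion holds for no other type of utility.

Let $v$ be a monotone function on subsets of $[d]$ with $v(\emptyset)=0$. A *copy* of $v$ is a utility $W\mapsto v(\pi^{-1}(W))$, where $\pi:[d]\to C$ is injective.

**Theorem 4 (converse).** The core is non-empty in every election whose utilities are all copies of $v$ if and only if $v$ is additive. In particular, up to scaling, Approval Voting is the only Thiele rule, concave or not, whose TU core is always non-empty.

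Section 7 extends the upper bounds to lotteries with restricted transfers, a direction proposed in [7].

## 2. Duality

Weights $\lambda_S\ge0$ on non-empty coalitions are *balanced* if $\sum_{S\ni i}\lambda_S=1$ for every voter $i$. This implies $\sum_S\lambda_S|S|=n$. Rescaling and linear programming duality, as in the Bondareva–Shapley theorem [6], give

$$\sigma\,\chi(N)=\min\{y(N):y(S)\ge\chi(S)\ \forall S\}=\max_{\lambda\text{ balanced}}\sum_S\lambda_S\chi(S).\tag{1}$$

If $k=1$, every proper coalition has value zero, so $\sigma=1$. From now on $k\ge2$.

## 3. Arbitrary monotone utilities

We treat each coalition's proposal as one item in a submodular knapsack problem. Write $g(j\mid A)=g(A\cup\{j\})-g(A)$.

**Lemma 5.** Let $k\ge3$. Let $g$ be monotone and submodular on a finite set $J$, with $g(\emptyset)=0$. Give each item a cost $c_j\in\{1,\dots,k-1\}$, and let $O=\max\{g(A):c(A)\le k\}$. Suppose that $x\ge0$, that $\sum_jc_jx_j\le k$, and that
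$$L\le g(A)+\sum_jx_j\,g(j\mid A)\qquad\text{for all }A\subseteq J.\tag{2}$$
Then $L\le\left(2-\frac1{k-1}\right)O$.

The Greedy+Max analysis of Yaroslavtsev, Zhou and Avdiukhin [14] sets aside the most expensive item of an integral optimum. We adapt this idea by setting aside the most expensive unit of mass of the fractional vector $x$.

*Proof.* If $O=0$, take $A=\emptyset$ in (2). Otherwise normalize $O=1$. Add an item of cost 1 with $x_j=0$ and zero marginal values, so that the following process is always defined.

**Greedy with cost limit $h$.** Start with $A=\emptyset$ and a clock $t=0$. While $t\le k-h$:

- choose $j$ with $c_j\le h$ maximizing $g(j\mid A)/c_j$, allowing items already in $A$;
- for $\tau=t,\dots,t+c_j-1$, record $A_\tau=A$ and $\rho_\tau=g(j\mid A)/c_j$;
- add $j$ to $A$ and advance the clock by $c_j$.

The final clock value is at most $k$, so the final set has value at most 1. Hence, for $0\le\tau\le k-h$,
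$$c(A_\tau)\le\tau,\qquad g(j\mid A_\tau)\le c_j\rho_\tau\ \text{ if }c_j\le h,\qquad\sum_{\tau=0}^{k-h}\rho_\tau\le1.\tag{3}$$

Let $\mu=\sum_{j:c_j\ge2}x_j$.

**Case 1: $\mu\ge1$.** Let $h\ge2$ be the largest integer with $\sum_{j:c_j\ge h}x_j\ge1$. Split $x=x'+x''$ into nonnegative vectors, where $x'$ has total mass 1 and is supported on costs at least $h$, and $x''$ is supported on costs at most $h$. Put
$$D=\sum_j(c_j-h)x'_j,\qquad B=\sum_jc_jx''_j.$$
Then $B+D\le k-h$. Run greedy with cost limit $h$. By (2) and (3),
$$L\le\sum_jx'_j\,g(A_\tau\cup\{j\})+B\rho_\tau\qquad(0\le\tau\le k-h).$$

Fix $j$ in the support of $x'$. If $\tau\le k-c_j$, then $g(A_\tau\cup\{j\})\le1$. For the remaining $c_j-h$ values of $\tau$, we have $g(A_\tau\cup\{j\})\le g(A_\tau)+g(\{j\})\le2$. Summing over $\tau$ gives
$$(k-h+1)L\le(k-h+1)+D+B\le2(k-h+1)-1.$$
Therefore $L\le2-\frac1{k-h+1}\le2-\frac1{k-1}$.

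**Case 2: $\mu<1$.** Now put
$$H=\{j:c_j\ge2\},\qquad D=\sum_{j\in H}(c_j-1)x_j,\qquad B=\sum_{j\notin H}x_j.$$
Then $D\ge\mu$ and $B+D+\mu\le k$.

Run greedy with cost limit 1, call its final set $A_k$, and write $g_\tau=g(A_\tau)\le1$. The increments $\rho_\tau=g_{\tau+1}-g_\tau$ are nonincreasing by submodularity. For $j\in H$ and $s=\min(\tau,k-c_j)$, the set $A_s\cup\{j\}$ is affordable. Hence $g(j\mid A_\tau)\le g(j\mid A_s)\le1-g_s$, and (2) gives
$$L\le g_\tau+\sum_{j\in H}x_j\bigl(1-g_{\min(\tau,k-c_j)}\bigr)+B\rho_\tau\qquad(0\le\tau<k).\tag{4}$$

Suppose first that $g_1\ge1/2$. Sum (4) over $\tau=1,\dots,k-1$, using $k-c_j\ge1$:
$$(k-1)L\le(k-1)+\bigl((k-1)\mu+B-1\bigr)(1-g_1).$$
Here $(k-1)\mu+B\le(k-3)\mu+k\le2k-3$. Thus $(k-1)L\le(k-1)+(k-2)$, as required.

Suppose next that $g_1<1/2$. Put $\eta=1/(k-1)\le1/2$ and rewrite (4) as
$$L\le\mu+(1-\mu)g_\tau+\sum_{j\in H}x_j\bigl(g_\tau-g_{\min(\tau,k-c_j)}\bigr)+B\rho_\tau.$$
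The difference multiplying $x_j$ vanishes for all but at most $c_j-1$ values of $\tau$. For those values it is at most $g_{k-1}-g_1\le1-\eta$, since $g_1\ge\eta g_{k-1}$. Also,
$$\sum_{\tau=0}^{k-1}g_\tau\le\tfrac12+(k-2)\le k-1-\eta.$$
Summing over $\tau=0,\dots,k-1$ yields
$$\begin{aligned}kL&\le k\mu+(1-\mu)(k-1-\eta)+(1-\eta)D+B\\&\le k\mu+(1-\mu)(k-1-\eta)+k-(1+\eta)\mu\\&=2k-1-\eta=k(2-\eta).\qquad\blacksquare\end{aligned}$$

### Proof of Theorem 1 for $k\ge3$

**Upper bound.** Every balanced vector is a convex combination of the unit weight on $N$ and balanced vectors with $\lambda_N=0$. By (1), it suffices to treat the latter.

Choose a proposal $T_S$ attaining $\chi(S)$ for each $S\ne N$. Let $J$ be the set of these coalitions with $T_S\ne\emptyset$. Put $c_S=|T_S|$ and $x_S=\lambda_S$. Then $1\le c_S\le k-1$ and
$$\sum_Sc_Sx_S\le\frac kn\sum_S\lambda_S|S|=k.$$

For $A\subseteq J$, define
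$$m_i(A)=\max\{u_i(T_S):S\in A,\ i\in S\},\qquad g(A)=\sum_im_i(A),$$
where an empty maximum is zero. The marginal value
$$g(S\mid A)=\sum_{i\in S}\bigl(u_i(T_S)-m_i(A)\bigr)^+$$
is nonnegative and nonincreasing in $A$. So $g$ is monotone and submodular, whatever the utilities are.

If $c(A)\le k$, the union of the proposals in $A$ has size at most $k$ and gives each voter $i$ at least $m_i(A)$. Hence $O\le\chi(N)$.

Finally, balancedness gives, for every $i$ and $A$,
$$\sum_{S\in J:\,i\in S}\lambda_Su_i(T_S)\le m_i(A)+\sum_{S\in J:\,i\in S}\lambda_S\bigl(u_i(T_S)-m_i(A)\bigr)^+.$$
Summing over $i$ proves (2) for $L=\sum_S\lambda_S\chi(S)$. Lemma 5 gives the bound.

**Lower bound.** Take $n=k$ voters and disjoint candidate sets $X,Y$ of sizes $2$ and $k-1$. Voter 1 has utility $k-1$ if all of $X$ is elected. Each other voter has utility 1 if all of $Y$ is elected. All other utility values are zero.

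No committee contains both sets, so $\chi(N)=k-1$. Each pair $\{1,i\}$ has value $k-1$, and so does $N\setminus\{1\}$. Give each pair weight $\frac1{k-1}$ and give $N\setminus\{1\}$ weight $\frac{k-2}{k-1}$. These weights are balanced, so (1) gives $\sigma\ge2-\frac1{k-1}$.

**Participatory budgeting.** Here $|T|$ is replaced by the total cost of $T$ in the definition of $\chi$. The upper-bound proof is unchanged. In the lower bound, $X$ and $Y$ may be single projects of costs $2$ and $k-1$, so the worst case is attained even by additive utilities. ∎

By scaling, $\sigma<2$ for all positive rational costs and budgets. The case $k=2$ of Theorem 1 is proved in Sections 4 and 5.3.

## 4. XOS utilities

Let $F(b)=\max\{u_N(W):|W|\le b\}$ for every integer $b\ge0$, including $b>k$. Let $W_b$ attain this maximum.

The only consequence of the XOS property that we use is that **$F(b)/b$ is nonincreasing**. To see this, note that $u_N$ is XOS. So some nonnegative additive function $a\le u_N$ satisfies $a(W_{b+1})=F(b+1)$. If $|W_{b+1}|=b+1$, deleting its element of least $a$-value gives $F(b)\ge\frac b{b+1}F(b+1)$. Otherwise $F(b)=F(b+1)$.

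We use the geometric weights from the greedy analysis of Nemhauser, Wolsey and Fisher [11]. Put $q=1-1/k$, and for $1\le t<k$ define
$$\Phi_t(F)=\sum_{b=0}^{k-1}q^{k-1-b}\Bigl(F(b+t)-\bigl(1-\tfrac tk\bigr)F(b)\Bigr).$$

**Lemma 6.** Every function $F$ with $F(0)=0$ satisfies $\Phi_1(F)=F(k)$. If also $F(b)/b$ is nonincreasing, then $\Phi_t(F)\le tF(k)$ for $1\le t<k$.

*Proof.* For $t=1$ the sum telescopes. In general, $\Phi_t(F)=\sum_{b=1}^{k+t-1}\kappa_bF(b)$, where
$$\kappa_b=\begin{cases}-(1-t/k)\,q^{k-1-b},&b<t,\\(q^t-1+t/k)\,q^{k-1-b},&t\le b<k,\\q^{k+t-1-b},&b\ge k.\end{cases}$$
Thus $\kappa_b\le0$ for $b<t$. By Bernoulli's inequality, $\kappa_b\ge0$ for $b\ge t$.

For the identity function, the bracket in $\Phi_t$ equals $t(1+b/k)$. Therefore $\sum_b\kappa_bb=t\,\Phi_1(\mathrm{id})=tk$.

The tail $E_t=\sum_{b=k}^{k+t-1}q^{k+t-1-b}b$ satisfies $E_1=k$ and $E_{t+1}=qE_t+k+t$. By induction $E_t=tk$. It follows that $\sum_{b<k}\kappa_bb=0$.

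The signs of the $\kappa_b$ and the monotonicity of $F(b)/b$ now give
$$\sum_{b<k}\kappa_bF(b)\le\frac{F(t)}t\sum_{b<k}\kappa_bb=0,\qquad\sum_{b\ge k}\kappa_bF(b)\le\frac{F(k)}kE_t=tF(k).\qquad\blacksquare$$

### The upper bound in Theorem 2

The weights $\omega_b=\gamma_kq^{k-1-b}/k$, for $0\le b<k$, sum to 1. Define a price per seat and a payoff vector by
$$p=\max_{1\le t<k}\frac1t\sum_b\omega_b\bigl(F(b+t)-F(b)\bigr),\qquad y_i=\frac{kp}n+\sum_b\omega_bu_i(W_b).$$

Let $S\ne N$, and let $|T|=t\le k|S|/n$, so that $t<k$. Monotonicity gives
$$u_S(T)\le u_S(W_b)+u_N(W_b\cup T)-u_N(W_b).\tag{5}$$
The last difference is at most $F(b+t)-F(b)$. Averaging over $b$,
$$u_S(T)\le\sum_b\omega_bu_S(W_b)+tp\le y(S).$$

For the value of $t$ attaining $p$, Lemma 6 gives
$$y(N)=\frac{\gamma_k}t\,\Phi_t(F)\le\gamma_kF(k)=\gamma_k\chi(N).$$
Increase $y$ until equality holds. Then $y(S)\ge\chi(S)$ for all $S$, including $N$, and (1) gives $\sigma\le\gamma_k$.

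When $k=2$, only $t=1$ occurs, and Lemma 6 needs no hypothesis on $F(b)/b$. This proves $\sigma\le4/3$ for arbitrary monotone utilities.

### The algorithm for submodular utilities

Replace the $W_b$ by the greedy chain $\emptyset=G_0\subset\dots\subset G_k$ for $u_N$. Put $g(b)=u_N(G_b)$ and $p=\sum_b\omega_b(g(b+1)-g(b))$, and define $y$ as before.

By submodularity, the difference in (5) is at most $|T|(g(b+1)-g(b))$. Hence $y(S)\ge\chi(S)$ for every $S$. Moreover, $y(N)=\gamma_k\Phi_1(g)=\gamma_ku_N(G_k)$. So $(G_k,y/\gamma_k)$ is $\gamma_k$-stable. ∎

Tightness is proved in Section 5.3.

## 5. Concave Thiele rules

Extend $w$ to $\mathbb R_{\ge0}$ by linear interpolation, and take the index sets $J_i$ to be disjoint. Consider the standard relaxation
$$\Lambda=\max\Bigl\{\sum_j\theta_jw(x(A_j)):x\in[0,1]^C,\ x(C)=k\Bigr\}.\tag{6}$$

### 5.1 Payoffs from the dual

**Lemma 7.** There is $y\ge0$ with $y(N)=\Lambda$ and $y(S)\ge\chi(S)$ for all $S$. For rational input it can be computed in polynomial time.

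*Proof.* Since $w$ is concave and nondecreasing, $\Lambda$ is the maximum of $\sum_{j,t}\theta_jw(t)\pi_{jt}$ over $\pi,x\ge0$ subject to
$$\sum_t\pi_{jt}=1,\qquad\sum_tt\,\pi_{jt}\le x(A_j),\qquad x(C)\le k,\qquad x_c\le1.$$
Here $t$ ranges over $0,\dots,|A_j|$. The dual minimizes $\sum_j\beta_j+kp+\sum_cz_c$ subject to
$$\beta_j+ts_j\ge\theta_jw(t),\qquad p+z_c\ge\sum_{j:c\in A_j}s_j,\qquad s,p,z\ge0.$$

Take an optimal dual solution. The constraints with $t=0$ give $\beta\ge0$. Put $a_{ic}=\sum_{j\in J_i:c\in A_j}s_j$. By optimality, $z_c=(\sum_ia_{ic}-p)^+$.

As in the surplus division of [7], split $z_c$ into shares $z_{ic}$ proportional to $a_{ic}$. Then $0\le z_{ic}\le a_{ic}$, and so $\sum_{i\in S}(a_{ic}-z_{ic})\le p$ for every $S$. Set
$$y_i=\frac{kp}n+\sum_{j\in J_i}\beta_j+\sum_cz_{ic}.$$
Then $y(N)=\Lambda$. If $|T|\le k|S|/n$, then
$$u_S(T)\le\sum_{i\in S}\Bigl(\sum_{j\in J_i}\beta_j+\sum_{c\in T}a_{ic}\Bigr)\le\sum_{i\in S}\Bigl(\sum_{j\in J_i}\beta_j+\sum_{c\in T}z_{ic}\Bigr)+p|T|\le y(S).\qquad\blacksquare$$

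### 5.2 Parts 1 and 3 of Theorem 3

We need a committee $W$ with $u_N(W)\ge\alpha_w\Lambda$. This rounding result is due to Barman, Fawzi and Fermé [4], and for PAV to Dudycz et al. [8]. We include the short proof.

Let $x$ be optimal in (6). For concave $\psi$, we have $\psi(t)\le\psi(0)+t(\psi(1)-\psi(0))$ at all nonnegative integers $t$. Hence replacing a Bernoulli variable by a Poisson variable of the same mean cannot increase the expectation of $\psi$. Let $R$ contain each candidate $c$ independently with probability $x_c$. Replacing the indicators one at a time gives
$$\mathbb E\,w(|A_j\cap R|)\ge\varphi(x(A_j)),\qquad\text{where }\varphi(s)=\mathbb E\,w(\mathrm{Poi}(s)).$$

For $X\sim\mathrm{Poi}(s)$, we have $\varphi''(s)=\mathbb E[w(X+2)-2w(X+1)+w(X)]\le0$. The inequality $\varphi\ge\alpha_ww$ holds at integers, and $w$ is linear between them, so it holds everywhere. Thus $\Psi(x):=\mathbb E\,u_N(R)\ge\alpha_w\Lambda$.

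Now apply pipage rounding [1]. While $x$ is fractional, it has two fractional coordinates $c,d$. By submodularity, $\Psi$ is convex in the direction $e_c-e_d$. Move to the better endpoint of that segment in $[0,1]^C$. After at most $|C|$ steps we obtain the required $W$. Each value of $\Psi$ is computed exactly by dynamic programming for sums of independent Bernoulli variables.

Scale the vector of Lemma 7 by $u_N(W)/\Lambda$; the case $\Lambda=0$ is trivial. This proves part 1.

A profile is *voter-candidate interval* if voters and candidates can be assigned real intervals so that approval means intersection. This includes voter-interval and candidate-interval profiles. Avramidis et al. [2, Theorem 2] prove that (6) has an integral optimum on these profiles for every concave Thiele rule. Then $\Lambda=\chi(N)$, and Lemma 7 yields a core vector. This proves part 3. ∎

### 5.3 Matching lower bounds

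Fix integers $\ell\ge1$ and $h\ge2$, and put $k=h\ell$. For large $d$, take $hd$ parties with $\ell$ candidates each. For every set of $d$ parties, create one voter who approves exactly their candidates.

Each party has $n/h$ supporters, who can afford all its $\ell$ candidates. Giving each of these coalitions weight $1/d$ is balanced. By (1),
$$\sigma\chi(N)\ge n\,w(\ell).$$

A size-$k$ committee takes $m_1,\dots,m_s$ candidates from $s\le k$ parties. A uniformly random voter approves $\sum_jm_jB_j$ of them, where $B_j$ indicates support for the $j$th party. As $d\to\infty$, the $B_j$ converge jointly to independent Bernoulli$(1/h)$ variables.

For concave $\psi$ and independent copies $B^{(1)},\dots,B^{(m)}$ of a variable $B$, Jensen's inequality gives
$$\mathbb E\,\psi(mB)=\mathbb E\,\frac1m\sum_a\psi(mB^{(a)})\le\mathbb E\,\psi\Bigl(\sum_aB^{(a)}\Bigr).$$
Apply this to each party in turn. There are only finitely many patterns $(m_j)$, so
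$$\limsup_{d\to\infty}\frac{\chi(N)}n\le\mathbb E\,w(\mathrm{Bin}(h\ell,1/h)).$$
Thus, for committee size $h\ell$,
$$\sup\sigma\ge\frac{w(\ell)}{\mathbb E\,w(\mathrm{Bin}(h\ell,1/h))}.\tag{7}$$

For CC with $\ell=1$ and $h=k$, the right side is $\gamma_k$. This completes Theorem 2 and the case $k=2$ of Theorem 1.

For general $w$, let $h\to\infty$. The binomial variables converge in law to $\mathrm{Poi}(\ell)$ and have bounded second moments, while $0\le w(t)\le t$. So the denominator of (7) tends to $\varphi(\ell)$. Taking the supremum over $\ell$ gives $\sup\sigma\ge1/\alpha_w$, matching part 1.

For PAV,
$$\varphi'(s)=\mathbb E\frac1{\mathrm{Poi}(s)+1}=\frac{1-e^{-s}}s,$$
so $\varphi(1)=0.79659\ldots$. For $\ell\ge2$,
$$\varphi(\ell)-\varphi(\ell-1)\ge\varphi'(\ell)\ge\frac{1-e^{-2}}\ell>\frac{\varphi(1)}\ell.$$
Hence $\varphi(\ell)\ge\varphi(1)w(\ell)$ for all $\ell$, and $\alpha_w=\varphi(1)$. This completes Theorem 3. ∎

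## 6. Proof of Theorem 4

The additive case is the theorem of [7]. Suppose $v$ is not additive. Choose an inclusion-minimal set $R$ with $v(R)\ne\sum_{j\in R}v(\{j\})$. Put
$$r=|R|\ge2,\qquad a=\frac1r\sum_{j\in R}v(\{j\}),\qquad\delta=v(R)-ra\ne0.$$
By minimality, $v$ is additive on proper subsets of $R$. So for a uniformly random injection $\pi$ of $R$ into a candidate set $P$,
$$\mathbb E\,v(\pi^{-1}(W))=ra\,\frac{|W\cap P|}{|P|}+\delta\Pr[\pi(R)\subseteq W].\tag{8}$$
We first construct an empty core using copies of the restriction of $v$ to $R$.

**Case $\delta<0$.** Take $k=r$, a set $C$ of $r^2$ candidates, and one voter for each injection $R\to C$. By (8),
$$\chi(N)=n\left(a+\delta\Big/\binom{r^2}r\right)<na.$$
For each candidate $c$, the $n/r$ voters whose image contains $c$ can afford it. They obtain total utility $an/r$. Giving each of these $r^2$ coalitions weight $1/r$ is balanced. The weighted sum of values is at least $na>\chi(N)$.

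**Case $\delta>0$.** Take $k=2r-1$ and two disjoint sets $P_1,P_2$ of $r$ candidates. For each $j\in\{1,2\}$ and each bijection $R\to P_j$, create $k$ voters. This divides the electorate into two equal halves. A size-$k$ committee contains exactly one of $P_1,P_2$, so (8) gives
$$\chi(N)=\tfrac n2(ka+\delta).$$
Consider all coalitions consisting of one whole half and $n/(2k)$ voters from the other half. Each has $nr/k$ members and can afford $r$ seats, so its value is at least $\frac n2(ra+\delta)$. Every voter lies in equally many of these coalitions. Equal weights of total $k/r$ are therefore balanced. The weighted sum of values is at least
$$\tfrac n2\left(ka+\tfrac kr\delta\right)>\chi(N).$$

**Passing to copies of $v$.** Replace every voter by $M$ clones and keep $k$ fixed. Extend each clone's injection to $[d]$ by mapping $[d]\setminus R$ to new candidates private to that clone.

The cloned coalitions keep their entitlements, so their weighted sum of values is at least $M$ times the old sum. A committee contains private candidates of at most $k$ voters. Hence the new grand-coalition value is at most $M\chi(N)+k\,v([d])$. For large $M$ the strict gap remains, and the core is empty by (1).

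Finally, if a nondecreasing Thiele function $w$ with $w(0)=0$ is not linear, then $v(A)=w(|A|)$ is non-additive on some $[d]$. Its copies are the utilities of approval ballots of size $d$. ∎

## 7. Lotteries with restricted transfers

Partition the voters into *blocks*, and allow transfers only within a block. A coalition $S$ *attains* $z\in\mathbb R^S_{\ge0}$ if there is a random proposal $T$, always of size at most $k|S|/n$, such that
$$z(S\cap P)\le\mathbb E\,u_{S\cap P}(T)\qquad\text{for every block }P.$$
A single block gives the TU model. Singleton blocks give expected utility without transfers.

**Theorem 8.** Let $\gamma$ be an applicable upper bound from Theorem 1, Theorem 2 or Theorem 3(1). For every partition, $N$ attains a vector $y$ such that no non-empty coalition $S$ attains $z$ with $z_i>\gamma y_i$ for all $i\in S$. For arbitrary monotone utilities, the best constant valid for all $k$ is 2, even with singleton blocks.

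*Proof.* We use Scarf's theorem [12] in the following form. For each non-empty $S$, let $V(S)\subseteq\mathbb R^S$ be the downward closure of a non-empty compact set. Suppose $y\in V(N)$ whenever $y|_S\in V(S)$ for all $S$ in the support of some balanced vector. Then there is $y\in V(N)$ such that no $V(S)$ contains a vector strictly larger than $y|_S$ in every coordinate.

Let $V(N)$ be the downward closure of the vectors attained by $N$. For $S\ne N$, let $V(S)$ be the downward closure of $\{z/\gamma:S\text{ attains }z\}$.

Suppose $y|_S\in V(S)$ throughout the support of a balanced $\lambda$. We may assume $\lambda_N=0$. Replacing $y$ by its positive part, we may also assume $y\ge0$.

Given block weights $\theta_P\ge0$, let $\chi^\theta$ be the TU game with utilities $\theta_Pu_i$ for $i\in P$. Each of our utility classes is closed under nonnegative scaling. Thus (1) gives
$$\sum_P\theta_Py(P)=\sum_S\lambda_S\sum_P\theta_Py(S\cap P)\le\frac1\gamma\sum_S\lambda_S\chi^\theta(S)\le\max_{|W|\le k}\sum_P\theta_Pu_P(W).$$
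By the minimax theorem, one lottery satisfies $\mathbb E\,u_P(W)\ge y(P)$ for all blocks $P$. Hence $y\in V(N)$. Scarf's theorem applies, and the positive part of the resulting vector has the required property.

For the lower bound, take $n=k=2r-1$. Give each voter a private set of $r$ candidates, with utility 1 if the whole set is elected and 0 otherwise. Every committee satisfies at most one voter, so $y(N)\le1$. The set $S$ of the $r$ worst-off voters has $y(S)\le r/k$. Without transfers, $S$ attains every $z\ge0$ with $z(S)\le1$. It therefore blocks whenever $\gamma<k/r=2-1/r$. ∎

This guarantee keeps entitlements exact and approximates expected utilities. It differs from the approximately stable lotteries of [9], which are ordinal and relax entitlements.

## 8. What remains open

For subadditive utilities, Theorems 1 and 2 place the worst-case factor between $e/(e-1)$ and 2; I have not determined its value. Theorems 1 and 8 and the XOS bound are existence results. Polynomial running time is claimed only where stated in Theorems 2 and 3.
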